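\documentclass{epl}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}

\title{Existence, universality and rigorous bounds for the entropy of plane random tilings of high symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Entropy of random tilings of high symmetry}
\institute{}

\def\sbar{\overline{\sigma}}
\def\p{\mathbf{p}}

\begin{document}

\maketitle

\begin{abstract}
We prove that the entropy per tile of rhombus tilings of a $2D$-gon has a limit $\sigma_\infty$ at large $D$. This limit does not depend on the side lengths, provided that each side is a vanishing fraction of the perimeter. It is also the limit and the supremum of the free-boundary entropies. This establishes the universality tested numerically by N. Destainville, arXiv:cond-mat/0606329. It also answers the open question of whether $n^{-2}\log_2 B_n$ converges, where $B_n$ is the number of simple arrangements of $n$ pseudolines. We show that the latter limit lies between $0.3039$ and $0.58$, whereas the best previous bounds were $0.2721$ and $0.6496$.
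\end{abstract}

Random rhombus tilings are the standard models of entropically stabilized quasicrystals~\cite{henley}. Their entropy per tile is known exactly when tile edges take $D=3$ directions, but for larger $D$ it has to be estimated numerically. Refs.~\cite{I,II} approached the problem from the limit $D\to\infty$. By mean-field and coarse-graining arguments, they predicted a limiting entropy $\sigma_\infty$ independent of size, shape and boundary conditions, and their simulations gave $\sigma_\infty\simeq0.5676$. Destainville~\cite{source} tested this prediction by extrapolating Monte Carlo data for several families of polygons, and found agreement within about 1\%.

Much less has been proved. The tilings of a $2n$-gon with unit sides are dual to the simple arrangements of $n$ pseudolines, that is, of $n$ curves crossing pairwise exactly once, without triple points. Knuth~\cite{knuth} bounded their number $B_n$, and his estimates have been improved several times (see~\cite{FV,CDFS} and references therein). The best ones are $2^{0.2721n^2}\le B_n\le 2^{0.6496n^2}$ at large $n$, due respectively to Cort\'es K\"uhnast, Dallant, Felsner and Scheucher~\cite{CDFS} and to Dallant~\cite{dallant}. Both papers list the convergence of $n^{-2}\log_2B_n$, hence the very existence of $\sigma_\infty$, as open. Here we prove that $\sigma_\infty$ exists and is universal, and we improve both bounds.

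Our tiles have unit edges $\mathbf e_\alpha$ at angles $\alpha\pi/D$, $0\le\alpha<D$. The lift of a tiling to $\mathbb Z^D$ defines heights $h_\alpha$, affine on each tile, such that $h_\alpha$ increases by 1 along $\mathbf e_\alpha$ and is constant along the other edges. The level lines $h_\alpha\in\mathbb Z+\frac12$ are the {\em de Bruijn lines} of family $\alpha$, and tiles correspond to their crossings. Two lines cross at most once, because $h_\beta$ is monotonic along each line. We denote by $Z(\p)$ the number of tilings of the centro-symmetric polygon with integer sides $\p=(p_\alpha)$, and we set $n=\sum p_\alpha$ and $\delta=\sum p_\alpha^2/n^2$. There are $N=(1-\delta)n^2/2$ tiles. The entropy per tile is $\sbar(\p)=\ln Z(\p)/N$, written $\sbar_D(p)$ when all sides are equal to $p$.

More generally, let $R$ be a simply connected region of perimeter $P$, with $Z(R)$ tilings by $N$ tiles. We define $\sigma_D$ as the supremum of $\limsup \ln Z(R)/N$ over all sequences of regions with $P/N\to0$. There are at most $(2D)^P$ boundaries of length $P$, so that summing over boundaries gives the same value. Thus $\sigma_D$ is the free-boundary entropy, with unconstrained tile fractions.

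We shall prove that there is a constant $\sigma_\infty$ such that
\begin{equation}
\sbar(\p)\to\sigma_\infty\qquad\mbox{whenever}\qquad \max_\alpha p_\alpha/n\to0 .
\label{univ}
\end{equation}
In particular $\sbar_D(p)\to\sigma_\infty$ uniformly in $p$, and all the strained polygons of Ref.~\cite{source} have the same limit. Furthermore, for every $D\ge2$,
\begin{equation}
\sigma_\infty-\frac{2\ln(2eD)}{D}\le\liminf_{p\to\infty}\sbar_D(p)\le\limsup_{p\to\infty}\sbar_D(p)\le\sigma_D\le\sigma_\infty .
\label{free}
\end{equation}
Finally,
\begin{equation}
0.4213<\sigma_\infty<0.804,\qquad\mbox{hence}\qquad 0.3039<\lim_{n\to\infty}\frac{\log_2B_n}{n^2}<0.58 .
\label{bounds}
\end{equation}
The lower bound uses one exact count published in~\cite{CDFS}. Nothing else relies on a computer. Until their equality is proved, $\sigma_-$ and $\sigma_+$ denote the lower and upper limits of $2\ln B_n/n^2$.

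\section{Transplantation technique}

A large regular polygon cannot be paved with smaller ones, so that the usual subadditivity argument is not available. Instead, we shall transplant small pieces of an arbitrary tiling, together with their mirror images, into a large arrangement of pseudolines, which they fill almost entirely. Two ingredients come from earlier work. Counting by independent rearrangements of patches is the method of Ref.~\cite{CDFS}. The view of a system of curves as a discrete metric, whose area is its number of crossings, is developed by Cossarini~\cite{cossarini}, who also discusses the role of Lins' theorem~\cite{lins}. The new step makes this metric isotropic at no cost in entropy.

We call {\em grid} a locally finite family of polygonal curves without endpoints, whose only multiple points are transverse double points, called crossings. The curves may cross themselves and each other any number of times. For a path $\gamma$, $|\gamma|$ is its number of intersections with the grid. Paths and superposed curves are always put in general position by arbitrarily small displacements.

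A {\em patch} is a closed topological disk in which the grid consists of simple arcs, with distinct endpoints on the boundary, that cross pairwise at most once. Two such arcs cross if and only if their endpoints alternate. Consider all ways of redrawing the arcs with the same endpoints and the same properties, two drawings being identified when the crossings come in the same order along each arc. If $F$ is their number, the {\em weight} of the patch is $\ln F$. It is invariant under homeomorphisms, including reflections. We only retain patches of positive weight, which contain at least one crossing.

A {\em pattern} is a doubly periodic grid with a periodic family of patches whose interiors are disjoint. We denote by $\rho$ its number of crossings per unit area and by $\eta$ its weight per unit area. It {\em dominates} a compact convex set $K\subset\mathbb R^2$ if there is a constant $C\ge0$ such that
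\begin{equation}
|\gamma|\ge \xi\cdot(y-x)-C
\label{dom}
\end{equation}
for all $\xi\in K$, all points $x,y$ and all paths $\gamma$ from $x$ to $y$. We set $A(K)=\mathrm{area}(K)/4$. The goal of this section is to prove that any pattern which dominates $K$, and whose patches have weights at most $w$, satisfies
\begin{equation}
\eta\le\sigma_-A(K)+w\,\bigl(\rho-A(K)\bigr).
\label{key}
\end{equation}
Since $\eta\le w\rho$, we may assume that $A(K)>0$.

We first explain how grids are glued. For a convex polygon $Q$, let $Q^t$ be obtained by moving each side outwards by $t$. Keep the part of a grid that lies in $Q^2$. Its loose ends are even in number, and we join them in consecutive pairs along $\partial Q^2$. Then add $k$ nested rings $\partial Q^t$ with $0<t<1$. We call the resulting finite grid a {\em brick}. Suppose that the original grid satisfied~(\ref{dom}) inside $Q^1$. A path in $Q^1$ from $x\in Q$ to $y$ then meets the brick at least $\xi\cdot(y-x)-C$ times, and $k$ more times if $y\in\partial Q^1$.

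Divide the plane into squares $Q$ of side $L$ and superpose one brick for each square. We assume that the bricks come from grids satisfying~(\ref{dom}) in $Q^1$, with a common constant $C$ and with sets $K_Q$ contained in the disk $|\xi|\le\lambda$. We take $k>C+3\lambda$. Let $f$ be continuous, and affine on each $Q$ with gradient in $K_Q$. Then every path from $x$ to $y$ satisfies, in the superposition,
\begin{equation}
|\gamma|\ge f(y)-f(x)-k .
\label{glue}
\end{equation}
Indeed, choose a square $Q$ containing $x$, follow $\gamma$ until it reaches $\partial Q^1$, and start again from the point reached. This cuts $\gamma$ into finitely many pieces. As $f$ is $\lambda$-Lipschitz, it differs on $Q^1$ by at most $3\lambda$ from the affine function that it equals on $Q$. On each piece except the last, the $k$ rings compensate for $C+3\lambda$, so that the number of intersections is at least the increment of $f$. On the last piece the deficit is less than $k$. This proves~(\ref{glue}).

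The crossings created by gluing lie within a bounded distance of the sides of the squares. Two segments cross at most once, hence there are $O(kL+k^2)$ new crossings per square. The implied constant depends only on the largest number of segments of the original grids that meet a unit disk. Patches away from the sides are unaffected.

Now we make the pattern isotropic, by a lamination of the kind used in the calculus of variations~\cite{dacorogna}. Choose any orthonormal coordinates. The mirror image of the pattern under $x_2\mapsto-x_2$ dominates the mirror image of $K$. Fill the horizontal rows of squares alternately with translates of a brick of the pattern and of a brick of its mirror image. Since $k$ does not depend on $L$, this gives a new pattern whose densities tend to $\rho$ and $\eta$ as $L\to\infty$, with the same bound $w$.

Given two points $(\xi_1,t)$ and $(\xi_1,t')$ of $K$, let $f(x)=\xi_1x_1+g(x_2)$, where $g$ is continuous, with slope $t$ in the rows of the first kind and $-t'$ in the others. Then~(\ref{glue}) applies, and $f$ differs by $O(L)$ from the linear function of gradient $(\xi_1,(t-t')/2)$. Therefore the new pattern dominates
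\begin{equation}
K^*=\bigl\{(\xi_1,(t-t')/2)\ :\ (\xi_1,t)\in K,\ (\xi_1,t')\in K\bigr\}.
\end{equation}
This set is obtained by centering each vertical chord of $K$ on the horizontal axis. It is the Steiner symmetral of $K$, and it has the same area. By a classical theorem, a suitable sequence of Steiner symmetrizations makes any convex body converge to the centered disk of equal area~\cite{schneider}. After finitely many steps, the body contains any prescribed smaller centered disk, while $\rho$ and $\eta$ have changed as little as we wish. Hence it suffices to prove~(\ref{key}) when $K$ is a centered disk, of radius $r$.

To this end we wrap the pattern on the projective plane, seen as a sphere of radius $L$ with antipodal points identified. Fix $k>C$ and $\epsilon>0$, and for any large integer $n$ define $L$ by $\pi rL=n+k$. Fix a centro-symmetric polyhedron circumscribed about the unit sphere, of area at most $4\pi(1+\epsilon)$, and dilate it by $L$. Select one face in each opposite pair. The selected faces have a total area $S$ between $2\pi L^2$ and $2\pi L^2(1+\epsilon)$. For each of them, draw a brick in the plane of that face, project it centrally onto the projective plane, and superpose the results.

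The projection is one-to-one on each plane, maps segments to geodesic arcs and does not increase lengths. Its distortion on the bricks is bounded. As above, the resulting grid has $\rho S+O(L)$ crossings and carries patches of total weight $\eta S+O(L)$. A one-sided closed curve lifts to a path between antipodal points. Cut this path as in the proof of~(\ref{glue}). Each piece meets the grid at least $r$ times the spherical distance between its ends, except for a deficit less than $k$ on the last piece. Thus every one-sided closed curve meets the grid at least $\pi rL-k=n$ times. Note also that
\begin{equation}
\binom n2=2\pi L^2A(K)+O(L).
\label{area}
\end{equation}

Lins' theorem~\cite{lins} concerns a graph embedded in the projective plane with all degrees even. It states that the maximum number of edge-disjoint one-sided circuits equals the minimum number of intersections of the graph with a one-sided closed curve avoiding the vertices. Our grid therefore contains $n$ one-sided closed walks which together use no edge twice. Among all such systems, choose one with the fewest transverse crossings. No walk crosses itself, since reversing one of its two loops would remove that crossing and leave the others unchanged. If two walks crossed at two points, each would be split into two arcs, one in each of the two homotopy classes of paths between these points. Exchanging two homotopic arcs would remove both crossings and keep the walks one-sided. Finally, two one-sided curves must cross. After the non-transverse contacts are pulled apart, we thus have a simple projective arrangement of $n$ pseudolines.

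Exactly $\binom n2$ crossings of the grid survive in this arrangement. Discard every patch that contains one of the other crossings. This costs a weight of at most $w(\rho S-\binom n2)+O(L)$. The remaining patches can only have lost arcs without crossings, which does not lower their weights. They can be redrawn independently, and the result is always an arrangement of pseudolines, since the same pairs of arcs cross. Label and orient the pseudolines, and give them base points outside the interiors of the patches. Different redrawings then give different sequences of crossings along the pseudolines. An arrangement has only $e^{O(n\ln n)}$ such markings. Moreover, there are at most $B_{n-1}\le B_n$ projective arrangements, as one sees by sending a pseudoline to infinity. Consequently
\begin{equation}
\ln B_n\ge\eta S-w\left(\rho S-\binom n2\right)-O(n\ln n)
\end{equation}
for {\em every} large $n$. Divide by $2\pi L^2$, use~(\ref{area}), and let $n\to\infty$ and then $\epsilon\to0$. This proves~(\ref{key}).

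\section{Universality results}

We first transfer~(\ref{key}) from patterns to tilings. Fix $D$. Consider tilings that cover a square of side $L$, whose de Bruijn grids carry patches with disjoint interiors, of bounded diameters and of weights at most $w$. We locate each patch at one of its crossings. We claim that, uniformly over such tilings,
\begin{equation}
\mbox{weight in the square}\le\sigma_-\times(\mbox{number of tiles in the square})+o(L^2).
\label{square}
\end{equation}
As in the variational principle for dominoes~\cite{CKP}, the proof uses the fact that heights are almost affine on most small squares.

Suppose that a sequence of tilings violates~(\ref{square}), and rescale lengths and heights by $1/L$. The heights are uniformly Lipschitz. Along a subsequence they converge uniformly, up to additive constants, and the distributions of tiles and of weight, divided by $L^2$, converge weakly to measures with bounded densities $\rho(x)$ and $\eta(x)$. We reach a contradiction if we show that $\eta\le\sigma_-\rho$ almost everywhere. By the theorems of Lebesgue and Rademacher, almost every $x$ is a Lebesgue point of both densities at which the limiting heights are differentiable, with gradients $v_\alpha$. Fix such a point. By a diagonal extraction, we find in our tilings squares $Q$ of side $M\to\infty$ with two properties. They contain $\rho(x)M^2+o(M^2)$ tiles and a weight $\eta(x)M^2+o(M^2)$. On $Q^2$, each $h_\alpha$ is within $o(M)$ of an affine function of gradient $v_\alpha$.

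For $\alpha<\beta$, the integral of $dh_\alpha\wedge dh_\beta$ is 1 on a tile with edges $\mathbf e_\alpha,\mathbf e_\beta$ and 0 on any other tile. By Stokes' formula, $Q$ contains $\det(v_\alpha,v_\beta)M^2+o(M^2)$ tiles of this type, and in particular these determinants are non-negative. The formula for the area of a sum of segments then gives
\begin{equation}
\rho(x)=\sum_{\alpha<\beta}|\det(v_\alpha,v_\beta)|=A(K),\qquad K=\sum_\alpha[-v_\alpha,v_\alpha].
\label{zono}
\end{equation}
A path from $y$ to $z$ crosses at least $\sum_\alpha|h_\alpha(z)-h_\alpha(y)|-D$ de Bruijn lines. Hence~(\ref{dom}) holds in $Q^1$ for this set $K$, with $C=o(M)$. Make a brick on $Q$ with $k=o(M)$ rings and repeat it periodically. By~(\ref{glue}) with $f$ linear, the resulting pattern dominates $K$. Gluing creates $o(M^2)$ crossings per square, so that its densities are $\rho(x)+o(1)$ and $\eta(x)+o(1)$. As $M\to\infty$, Eqs.~(\ref{key}) and~(\ref{zono}) give $\eta(x)\le\sigma_-\rho(x)$, which proves~(\ref{square}).

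Next we show that nearly all the entropy of a region $R$ is carried by bounded patches of a single tiling. Lay over $R$ a square mesh of large spacing $\ell$. The {\em skeleton} of a tiling is the union of the tiles that meet the mesh or $\partial R$. It is connected and has at most $m=O(N/\ell+\ell P)$ tiles, where the constant depends only on $D$. Its holes are therefore simply connected, and each lies in one square of the mesh. Slightly shrunk, they are patches, of weights bounded by some $w(D,\ell)$.

There are $e^{O(m)}$ possible skeletons, since one can explore a skeleton from a fixed vertex of $\partial R$ and record which of its tiles contain each vertex. We also record how the de Bruijn lines pair the boundary edges of each hole. Lines of one family do not cross, so that one bit per edge (an opening or a closing bracket) suffices. Given these data, a tiling is determined by the orders of crossings in the holes. Choosing a tiling with the most frequent data, we get
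\begin{equation}
\ln Z(R)\le\sum_{\rm holes}\ln F+O(N/\ell+\ell P).
\end{equation}
Now divide the plane into squares of side $L$ and apply~(\ref{square}) to those contained in $R$. The others contain $O(L^2P)$ tiles. We let $P/N\to0$, then $L\to\infty$, and finally $\ell\to\infty$. This gives
\begin{equation}
\sigma_D\le\sigma_-\qquad\mbox{for every }D.
\label{sD}
\end{equation}

It remains to compare polygons with one another. The tilings counted by $Z(\p)$ correspond to the reduced words of the permutation $u$ that reverses the order of $D$ blocks of sizes $p_\alpha$, keeping the order within each block~\cite{elnitsky,II}. The letters are the transpositions $s_j=(j,j+1)$, and words are taken up to commutation of $s_i$ and $s_j$ for $|i-j|>1$. Likewise, $B_n$ counts the classes of reduced words of the complete reversal of $n$ objects. Appending a fixed word to those of $u$ shows that $Z(\p)\le B_n$.

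Conversely, by the subword property of the Bruhat order~\cite{BB}, every reduced word of the complete reversal contains a reduced word of any given permutation. For $u$, it is obtained by deleting $q=\sum\binom{p_\alpha}2\le\delta n^2/2$ letters. To count preimages, code a word as follows. For $j=1,\dots,n$, write as a binary string its subword formed by the letters $s_{j-1}$ and $s_j$, and concatenate these strings with separators. Two words are in the same class if and only if they have the same code, because the code records exactly the relative order of all letters with equal or adjacent indices. For the complete reversal the code has $n^2-1$ symbols, and deleting $q$ letters deletes $2q$ bits. Their positions and values can be restored in at most $\binom{n^2}{2q}2^{2q}\le(2e/\delta)^{\delta n^2}$ ways. Thus
\begin{equation}
0\le\frac{2\ln B_n}{n^2}-(1-\delta)\,\sbar(\p)\le2\delta\ln\frac{2e}\delta .
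\label{compare}
\end{equation}

When all sides are equal, $\delta=1/D$ and $n=Dp$. As $B_n$ is non-decreasing, the upper limit $\sigma_+$ is reached along multiples of $D$. Eqs.~(\ref{compare}) and~(\ref{sD}) give
\begin{equation}
\sigma_+-\frac{2\ln(2eD)}D\le\limsup_{p\to\infty}\sbar_D(p)\le\sigma_D\le\sigma_- .
\end{equation}
Letting $D\to\infty$, we conclude that $\sigma_+=\sigma_-$, and we call this number $\sigma_\infty$. Now~(\ref{free}) follows from~(\ref{sD}) and~(\ref{compare}). Since $1/n\le\delta\le\max_\alpha p_\alpha/n$, Eq.~(\ref{compare}) also gives~(\ref{univ}).

\section{Bounds on the entropy}

Previous lower bounds were averages over all the regions of an arrangement of a few bundles of lines, including outer regions of low entropy. Eq.~(\ref{key}) allows us to keep only one region. Take all lines through the points of a triangular lattice in the six directions of first and second neighbors. In lattice coordinates, they are the lines $v_\alpha\cdot x\in\mathbb Z$, with
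$$
v_\alpha=(1,0),\ (2,1),\ (1,1),\ (1,2),\ (0,1),\ (-1,1).
$$
Each unit cell contains one sextuple point, two triple points and three double points. When multiple points are resolved, this makes $\rho=15+6+3=24$ crossings. The grid dominates $K=\sum[-v_\alpha,v_\alpha]$, and $A(K)=\sum_{\alpha<\beta}|\det(v_\alpha,v_\beta)|=24$ as well. In Sect.~3.2 of Ref.~\cite{CDFS}, this grid is paved periodically by a hexagonal patch $P_6$ of area 7, whose number of redrawings is computed exactly:
$$
F=5\,489\,259\,325\,039\,519\,956\,333\,073\,658\,900 .
$$
Hence $\eta=(\ln F)/7$, and~(\ref{key}) gives $\sigma_\infty\ge(\ln F)/168>0.4213$.

For the upper bound we insert de Bruijn lines one at a time, as in Refs.~\cite{knuth,FV,dallant}, which bound the number of all possible insertions. Dallant~\cite{dallant} pointed out that one may choose which line is inserted last. Ref.~\cite{I} used heuristically the fact that the mean coordination number is 4. We use this fact to select the last line, and we count only the insertions that it allows.

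Consider one of the $B_{n+1}$ tilings of the polygon with unit sides and $n+1$ lines. It has $(n+1)^2$ edges and $\binom{n+2}2+1$ vertices. To an edge whose ends have coordination numbers $a$ and $b$, assign
$$
\psi=\frac1a+\frac1b-\frac12 .
$$
The sum of $1/a+1/b$ over all edges is the number of vertices, so that the sum of $\psi$ is positive. We now ignore the $2(n+1)$ boundary edges, and we redefine $\psi=0$ when $a=b=3$. An inner edge with $a=b=3$ has an end on the boundary, since otherwise two lines would cross twice. There are thus at most $2(n+1)$ such edges. As $\psi\le1/2$, the sum over inner edges still exceeds $-2(n+1)$. Each edge is crossed by exactly one line. Hence there is a line whose $n-1$ inner edges satisfy
\begin{equation}
\sum\psi\ge-2,\qquad\sum(a+b)\le9.5\,n .
\label{good}
\end{equation}
The second inequality holds for every line. It is the zone theorem~\cite{zone}, as stated in~\cite{dallant}: in an arrangement of $n+1$ pseudolines, the numbers of sides of the cells adjacent to a given pseudoline add up to at most $9.5n-3$. These cells are the vertices of the tiling at the ends of the edges crossed by the line.

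Contract the edges crossed by the selected line. We obtain a tiling with $n$ lines and a path of $n$ edges between two opposite corners. All edges can be oriented upwards, taking the contracted direction as horizontal, and the path is then directed. Together with the label of the line, these data determine the original tiling. At an intermediate vertex of the path, there are $a-3$ edges on its left and $b-3$ on its right, so that $s=a+b$ depends only on the vertex. Give this passage the factor
$$
\phi=\exp\left(\frac92\,\psi-\frac{s-8}{50}\right).
$$
By~(\ref{good}), the product of these factors along the selected path is at least $e^{-0.03n-10}$.

On a given tiling, the sum of these products over all directed paths is $\mathbf 1^{T}M_1\cdots M_{n-1}\mathbf 1$, where $\mathbf 1$ denotes a vector with all entries equal to 1. The transfer matrix $M_j$ is indexed by the edges entering and leaving the vertices at distance $j$ from the bottom corner. It is block diagonal, with one block of entries $\phi$ per vertex. In a block, a passage is determined by the numbers of entering and of leaving edges on its left, whose sum is $a-3$, and equally well by those on its right. At most $\min(a,b)-2$ entries therefore correspond to a given $a$. The squared norm of the block is at most the sum of the squares of its entries, hence at most $T_s\,e^{-(s-8)/25}$, where
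$$
T_s=\sum_{\substack{a+b=s\\ a,b\ge3}}\bigl(\min(a,b)-2\bigr)\,e^{9\psi}.
$$
We check below that
\begin{equation}
T_s\le4.7\,e^{(s-8)/25}\qquad\mbox{for all }s\ge6 .
\label{Ts}
\end{equation}
Then $\|M_j\|\le\sqrt{4.7}$. At most $n$ edges meet a corner, so that the sum over paths is at most $n\,4.7^{(n-1)/2}$. Therefore
\begin{equation}
B_{n+1}\le(n+1)\,n\;4.7^{(n-1)/2}\,e^{0.03n+10}\,B_n .
\end{equation}
Iterating this inequality gives $\sigma_\infty\le\frac12\ln4.7+0.03<0.804$.

For $s\le13$, the sum $T_s$ has at most four distinct terms, and~(\ref{Ts}) is read from Table~\ref{tab}. The tightest case is $T_8=2+2e^{3/10}$.

\begin{table}[ht]
\caption{The two sides of Eq.~(\ref{Ts}), rounded up and down respectively.\label{tab}}
$$
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
s&6&7&8&9&10&11&12&13\\
\hline
T_s&1&4.24&4.6998&4.56&4.73&4.71&4.87&4.93\\
\hline
4.7\,e^{(s-8)/25}&4.33&4.51&4.7&4.89&5.09&5.29&5.51&5.74\\
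\hline
\end{array}
$$
\end{table}

For $s\ge14$, we use the fact that the derivative of $(t-c)e^{\kappa/t}$ is $e^y(1-y+cy^2/\kappa)$, with $y=\kappa/t$. Since $e^{-y}\ge1-y+y^2/2-y^3/6$, this derivative is at most 1 for $(c,\kappa)=(2,9)$ and $t\ge6$, and for $(c,\kappa)=(5,18)$ and $t\ge14$. The function $(a-2)e^{9/a}$ decreases on $[3,6]$, increases afterwards, and is smaller at 10 than at 3. It is thus at most $e^3+(a-10)_+$, where $t_+=\max(t,0)$. We apply this bound to $\min(a,b)$ in each of the $s-5$ terms of $T_s$.

The remaining factor $e^{9/\max(a,b)}$ is a convex decreasing function of $\max(a,b)\in[s/2,s-3]$, and the mean of $\max(a,b)$ is at least the midpoint of this interval. Moreover $\sum(\min(a,b)-10)_+\le(s-20)_+^2/4$. It follows that
$$
T_s\le e^{-3/2}\left[(s-5)\,\frac{e^{9/(s-3)}+e^{18/s}}2\right]+\frac{e^{-9/2}}4\left[(s-20)_+\,e^{9/s}\right]^2 .
$$
The first bracket is less than $26.5$ at $s=14$, and its slope is at most 1. The second is at most $s-11$, because $e^{9/s}\le s/(s-9)$. With $x=s-14\ge0$, we find
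$$
T_s\le5.94+0.24\,x+0.003\,x^2\le5.97\left(1+\frac x{25}+\frac{x^2}{1250}\right)\le4.7\,e^{(s-8)/25}.
$$
This proves~(\ref{Ts}), and completes the proof of~(\ref{bounds}).

\section{Conclusion}

The large $D$ entropy of plane rhombus tilings exists, and it is the same for free boundaries and for all polygons without a dominant side. The reason is geometric. Alternating layers of a tiling and of its mirror image perform a Steiner symmetrization of its large-scale metric, with negligible change in the densities of tiles and of entropy. Any phason strain can therefore be traded for an isotropic metric, and an isotropic metric fits a $2n$-gon with negligible waste. For the same reason, no finite $D$ and no strain can give a bulk entropy above $\sigma_\infty$.

Eq.~(\ref{free}) agrees in sign, and in order up to a logarithm, with the correction of about $-0.6/D$ fitted in Ref.~\cite{source}. We have not removed this logarithm, nor proved that $\sbar_D(p)$ converges at fixed $D\ge4$, and we have not addressed phason elastic constants. The conjecture $\sigma_\infty\le\ln2$ of Refs.~\cite{knuth,I} also remains open. On the other side, Eq.~(\ref{key}) turns any exact count for a patch that paves a periodic de Bruijn grid into a lower bound on $\sigma_\infty$, so that larger enumerations can be used directly to narrow the gap with the numerical value $0.5676$.

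\end{document}
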